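\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\csm}{c_{\rm SM}}

\begin{document}

\title[Chern classes of Richardson cells]{Identities for Chern Classes of
Richardson Cells and Paths in the Bruhat Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}[t]{4.9in}\footnotesize
{\sc Summary.}
Kumar conjectured that the Chern--Schwartz--MacPherson class of a
Richardson cell is Schubert positive.
We neither prove nor disprove this conjecture.
We show that in type $A$ it is equivalent to two equivariant statements
which appear to be stronger.
One is a positivity of monomial coefficients, extending a conjecture of
Kirillov.
The other is a system of polynomial inequalities on all the Weyl chambers.
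The main step is an identity which expresses each coefficient of an
equivariant structure polynomial as a single non-equivariant constant
for a larger symmetric group.
\end{minipage}
\end{center}

\section*{Introduction}

MacPherson~\cite{MacPherson} attached a Chern class $\csm(Z)$ to each
constructible subset $Z$ of a complex variety.
Aluffi and Mihalcea~\cite{AM} computed these classes for the Schubert cells
of a flag manifold.
For $u,v\in\Sym_n$, let $X_u^\circ$ be the Schubert cell of dimension
$\ell(u)$ in the manifold ${\mathbb F}\ell_n$ of complete flags in
${\mathbb C}^n$, and let $Y_v^\circ$ be the opposite cell of codimension
$\ell(v)$.
The classes $\csm(Y_v^\circ)$ are a basis of cohomology.
Multiplication by a Schubert polynomial $\Sch_w$ therefore defines integers
$d^u_{v\,w}$:
\begin{equation}\label{eq:d}
\Sch_w\cdot\csm(Y_v^\circ)\quad=\quad\sum_u d^u_{v\,w}\;\csm(Y_u^\circ).
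\end{equation}
When $\ell(u)=\ell(v)+\ell(w)$, this is the Schubert structure constant
$c^u_{v\,w}$.
In general $d^u_{v\,w}$ is the value of $\Sch_w$ on
$\csm(X_u^\circ\cap Y_v^\circ)$, see~\cite[\S9]{FGX}.
In type $A$, Kumar's conjecture~\cite[Conjecture B]{Kumar} asserts that
every $d^u_{v\,w}$ is non-negative.

Fan, Guo, and Xiong~\cite{FGX} proved this when $\Sch_w$ is a Schur
polynomial of hook shape.
For these $w$, their Rigidity Theorem recovers the equivariant
constants from non-equivariant ones.
The corresponding equivariant question for Schubert classes, whether a skew
divided difference of a Schubert polynomial has non-negative coefficients,
was raised by Kirillov~\cite{Kirillov} and answered affirmatively by Gao and
Xiong~\cite{GX}.

This note falls short of settling Kumar's conjecture, and it proves no new
case of $d^u_{v\,w}\geq 0$.
Its result is a reduction.
For every $w$, each coefficient of the equivariant version of
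$d^u_{v\,w}$ is a non-equivariant constant with the same $w$
(Theorem~\ref{thm:inflation}).
Kumar's conjecture is thus equivalent to the analogue of Kirillov's
conjecture for Chern classes.
It is also equivalent to the non-negativity of the constants for double
Schubert polynomials on every Weyl chamber (Theorem~\ref{thm:equiv}).

The closest earlier identities are those of Bergeron and
Sottile~\cite{BS}, who showed that the coefficients arising when the
variables of a Schubert polynomial are split into two sets are Schubert
structure constants.
Our construction is a combinatorial form of the standard approximation of
equivariant cohomology by bundles over products of projective spaces, which
Graham~\cite{Graham} used to prove positivity.
Besides elementary properties of Schubert polynomials~\cite{Macdonald},
the proofs need only the Chevalley formula recalled in \S\ref{sec:paths}.

\section{Paths in the Bruhat graph}\label{sec:paths}

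The {\em Bruhat graph} on $\Sym_n$ has an edge $v\to v\,(a,b)$ whenever $a<b$
and $v(a)<v(b)$.
Along an edge, the length increases by an odd number.
Let $y_1,\ldots,y_n$ be the equivariant parameters of the diagonal torus,
and write $[v]$ for the equivariant class $\csm^T(Y_v^\circ)$.
We follow the conventions of~\cite{FGX}.
The classes $[v]$ are linearly independent over ${\mathbb Z}[y]$.
The Chevalley formula of Aluffi, Mihalcea, Sch\"urmann, and
Su~\cite{AMSS,Su}, which is the case of one box
in~\cite[Theorem 1]{FGX}, states that
$$
(x_1+\cdots+x_k)\,[v]\ =\ (y_{v(1)}+\cdots+y_{v(k)})\,[v]\ +
\sum_{\substack{a\leq k<b\\ v(a)<v(b)}}[v\,(a,b)].
$$
Taking the difference of two consecutive cases gives
\begin{equation}\label{eq:chev}
x_p\,[v]\ =\ y_{v(p)}\,[v]\ +
\sum_{\substack{b>p\\ v(p)<v(b)}}[v\,(p,b)]\ -
\sum_{\substack{a<p\\ v(a)<v(p)}}[v\,(a,p)].
\end{equation}
Hence, for each polynomial $f$ in $x_1,\ldots,x_n$, there are polynomials
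$D^u_v(f)$ in $y_1,\ldots,y_n$ such that
$$
f\cdot[v]\quad=\quad\sum_u D^u_v(f)\,[u].
$$
Let $d^u_v(f)$ be the constant term of $D^u_v(f)$, so that
$d^u_v(\Sch_w)=d^u_{v\,w}$.

Suppose $f$ is homogeneous of degree $m$.
By~(\ref{eq:chev}), a monomial of degree $e$ in $D^u_v(f)$ arises from paths
from $v$ to $u$ with $m-e$ edges.
Thus
$$
\ell(u)-\ell(v)-(m-e)\ =\ 2g
$$
for an integer $g\geq0$, which we call the {\em defect} of the monomial.
Let $D^u_v(f)_g$ be the sum of the terms of defect $g$, and extend this
notation linearly to all $f$.
The defect of a constant $d^u_{v\,w}$ is
$\frac12(\ell(u)-\ell(v)-\ell(w))$.
The constants of defect $g$ describe the component of
$\csm(X_u^\circ\cap Y_v^\circ)$ of codimension $2g$ in the Richardson
variety.

Only saturated chains contribute in defect $0$.
So $D^u_v(f)_0$ is the coefficient of the equivariant Schubert class of $u$
in the product of $f$ with that of $v$.
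This is the skew divided difference of $f$ in Kirillov's conjecture, up to a
conventional permutation of the variables.

\section{Identities from inflation}\label{sec:inflation}

Fix non-negative integers $r=(r_1,\ldots,r_n)$, and set
$|r|=r_1+\cdots+r_n$ and $N=n+|r|$.
Cut $\{1,\ldots,N\}$ into consecutive blocks of sizes
$r_1+1,\ldots,r_n+1$.
For $0\leq h\leq r_j$, let
$$
\langle j,h\rangle\ :=\ r_1+\cdots+r_{j-1}+j+h
$$
be the element of {\em height} $h$ in the $j$th block.

Let $v\in\Sym_n$, and let $m=(m_1,\ldots,m_n)$ satisfy $0\leq m_j\leq r_j$.
Define $v^m\in\Sym_N$ by
$$
v^m(p)\ =\ \langle v(p),m_{v(p)}\rangle\qquad\mbox{for }p\leq n,
$$
with the remaining values listed in increasing order.
The first $n$ values of $v^0$ are the bottoms of the blocks, and those of
$v^r$ are the tops.
Counting inversions gives
\begin{equation}\label{eq:length}
\ell(u^r)-\ell(v^0)\ =\ \ell(u)-\ell(v)+|r|.
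\end{equation}

\begin{thm}[Inflation]\label{thm:inflation}
Let $u,v\in\Sym_n$ and $f\in{\mathbb Z}[x_1,\ldots,x_n]$.
The coefficient of $y_1^{r_1}\cdots y_n^{r_n}$ in $D^u_v(f)$ is
$d^{u^r}_{v^0}(f)$, computed in ${\mathbb F}\ell_N$.
\end{thm}

By~(\ref{eq:length}), this identity preserves the defect.

For example, let $v=123$, $u=321$, and $f=\Sch_{312}=x_1^2$.
Then~(\ref{eq:chev}) gives $D^u_v(f)=y_1+y_3$, which has defect $1$.
For $r=(1,0,0)$ the blocks are $\{1,2\},\{3\},\{4\}$, so $v^0=1342$ and
$u^r=4321$.
Exactly one path from $v^0$ to $u^r$ consists of two edges that both move the
first entry:
$$
1342\ \longrightarrow\ 2341\ \longrightarrow\ 4321.
$$
Thus $d^{u^r}_{v^0}(f)=1$, the coefficient of $y_1$.

Let $\Sym^{(n)}$ be the set of $w\in\Sym_\infty$ with no descent after
position $n$.
These are the permutations with $\Sch_w\in{\mathbb Z}[x_1,\ldots,x_n]$.
If $w\in\Sym^{(n)}$ is not in $\Sym_n$, then $\Sch_w$ vanishes in the
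ordinary cohomology of ${\mathbb F}\ell_n$, but not in its equivariant
cohomology.

\begin{cor}\label{cor:fixed}
Fix $w\in\Sym_\infty$ and $g\geq 0$. The following are equivalent.
\begin{enumerate}
\item[({\em i})] For every $n$ with $w\in\Sym_n$, all constants
$d^u_{v\,w}$ of defect $g$ are non-negative.
\item[({\em ii})] For every $n$ with $w\in\Sym^{(n)}$ and all
$u,v\in\Sym_n$, the polynomial $D^u_v(\Sch_w)_g$ has non-negative
coefficients.
\end{enumerate}
\end{cor}

When $g=0$, statement ({\em i}) is the positivity of Schubert structure
constants.
The corollary then recovers the known truth of Kirillov's
conjecture~\cite{GX}.

\section{Substitutions}\label{sec:substitutions}

We now substitute real numbers for the equivariant parameters.
For $w\in\Sym_n$, the double Schubert polynomial is
$$
\Sch_w(x;z)\ =\ \partial_{w^{-1}w_0}\prod_{i+j\leq n}(x_i-z_j),
$$
where $w_0$ is the longest element of $\Sym_n$ and the divided differences
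act on $x$.
For $y\in{\mathbb R}^n$, let $y^{\uparrow}$ be its weakly increasing
rearrangement.
Regard $\Sch_w(x;y^\uparrow)$ as a real polynomial in $x$, and define
$$
E^u_{v\,w}(y)_g\ :=\ D^u_v\bigl(\Sch_w(x;y^\uparrow)\bigr)_g
\quad\mbox{evaluated at }y.
$$
This function of $y$ is continuous, and it is a polynomial on each Weyl
chamber.
On the chamber $y_1\leq\cdots\leq y_n$, it is the part of defect $g$ in the
coefficient of $[u]$ in the product of $[v]$ with the equivariant Schubert
class of $w$.
On another chamber, that Schubert variety is replaced by its translate under
the corresponding permutation, while the Richardson cell stays fixed.

\begin{thm}[Equivalence]\label{thm:equiv}
Fix $g\geq0$. The following statements, each made for all $n$ and all
$u,v\in\Sym_n$, are equivalent.
\begin{enumerate}
\item[({\em i})] For $w\in\Sym_n$, each constant $d^u_{v\,w}$ of defect $g$
is non-negative.
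\item[({\em ii})] For $w\in\Sym^{(n)}$, the polynomial $D^u_v(\Sch_w)_g$ has
non-negative coefficients.
\item[({\em iii})] For $w\in\Sym_n$ and every $y\in{\mathbb R}^n$, we have
$E^u_{v\,w}(y)_g\geq0$.
\end{enumerate}
In particular, Kumar's conjecture in type $A$ is equivalent to
{\rm(}ii\/{\rm)} for all $g$, and to {\rm(}iii\/{\rm)} for all $g$.
\end{thm}

Thus one negative value of $E^u_{v\,w}(y)_g$, at any real point of any
chamber, would refute the non-equivariant conjecture in a larger flag
manifold.
Statement ({\em iii}) concerns values only.
We do not know whether ({\em i}) implies positivity in Graham's sense, that
is, non-negative coefficients as a polynomial in the $y_{i+1}-y_i$.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:inflation}]
Let $M$ be the ordinary cohomology of ${\mathbb F}\ell_N$.
In this proof, we write $\zeta\in\Sym_N$ for the basis element
$\csm(Y_\zeta^\circ)$.
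We regard $M$ as a module over ${\mathbb Z}[x_1,\ldots,x_n]$, acting
by~(\ref{eq:chev}) for $\Sym_N$ with all the $y_i$ set to $0$.
We will find a subquotient of $M$ which is a truncation of the equivariant
module for $\Sym_n$.

The values of $v^0$ after position $n$ are the elements
$\langle j,h\rangle$ with $1\leq h\leq r_j$.
Let $b(j,h)>n$ be the position at which $v^0$ takes the value
$\langle j,h\rangle$.
This position does not depend on $v$.

Suppose $p\leq n$ and $\zeta'$ occurs in $x_p\,\zeta$.
By~(\ref{eq:chev}), $\zeta'(b)\leq\zeta(b)$ for every $b>n$.
Hence the following are submodules of $M$:
\begin{itemize}
\item the span $A$ of all $\zeta$ with
$\zeta(b(j,h))\leq\langle j,h\rangle$ for every $(j,h)$;
\item the span $A'$ of those $\zeta\in A$ with
$\zeta(b(j,h))<\langle j,h-1\rangle$ for some $(j,h)$.
\end{itemize}
The quotient $A/A'$ has a basis consisting of the $\zeta$ with
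$$
\zeta(b(j,h))\in\{\langle j,h-1\rangle,\ \langle j,h\rangle\}
\qquad\mbox{for every }(j,h).
$$

Let $\zeta$ be such a permutation.
If $h\geq2$ and $\zeta(b(j,h))=\langle j,h-1\rangle$, then injectivity forces
$\zeta(b(j,h-1))=\langle j,h-2\rangle$.
So for each $j$ there is an $m_j\in\{0,\ldots,r_j\}$ with
\begin{equation}\label{eq:tail}
\zeta(b(j,h))\ =\ \left\{\begin{array}{ll}
\langle j,h-1\rangle&\mbox{ if }h\leq m_j,\\
\langle j,h\rangle&\mbox{ if }h>m_j.\end{array}\right.
\end{equation}
The values left for the first $n$ positions are the
$\langle j,m_j\rangle$, one in each block.
Therefore $\zeta=\sigma^m$ for a unique $\sigma\in\Sym_n$.
Conversely, every $\sigma^m$ satisfies~(\ref{eq:tail}).
Thus the $\sigma^m$ form a basis of $A/A'$.

We compute $x_p\,\sigma^m$ in $A/A'$ for $p\leq n$.
Put $i=\sigma(p)$.
The first $n$ values of $\sigma^m$ have the same relative order as those of
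$\sigma$.
Moreover, $\sigma^m\,(a,b)=(\sigma\,(a,b))^m$ for $a<b\leq n$, since heights
are attached to blocks and not to positions.
So the transpositions of the first $n$ positions contribute the two sums
in~(\ref{eq:chev}) for $\sigma$, with each term inflated by $m$.

Every other term exchanges the value $\langle i,m_i\rangle$ at position $p$
with a larger value at some position $b(j,h)$.
By~(\ref{eq:tail}), either $j>i$, or else $j=i$ and $h>m_i$.
After the exchange, position $b(j,h)$ holds $\langle i,m_i\rangle$.
This is less than $\langle j,h-1\rangle$, so that the term lies in $A'$,
unless $(j,h)=(i,m_i+1)$.
That exceptional term exists exactly when $m_i<r_i$.
It equals $\sigma^{m+e_i}$, where $e_i$ is the $i$th unit vector.
Hence
$$
x_p\,\sigma^m\ =\ \sigma^{m+e_{\sigma(p)}}\ +
\sum_{\substack{p<b\leq n\\ \sigma(p)<\sigma(b)}}(\sigma\,(p,b))^m\ -
\sum_{\substack{a<p\\ \sigma(a)<\sigma(p)}}(\sigma\,(a,p))^m
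$$
in $A/A'$, where the first term is read as $0$ if $m_i=r_i$.

Comparing with~(\ref{eq:chev}), we see that
$\sigma^m\mapsto y^m[\sigma]$ is an isomorphism of
${\mathbb Z}[x_1,\ldots,x_n]$-modules
$$
A/A'\ \stackrel{\sim}{\longrightarrow}\
\bigoplus_{\sigma\in\Sym_n}
{\mathbb Z}[y]/(y_1^{r_1+1},\ldots,y_n^{r_n+1})\cdot[\sigma].
$$
Both $A$ and $A'$ are spanned by basis elements of $M$.
So the coefficient of $u^r$ in $f\cdot v^0$ is the same in $M$ as in $A/A'$.
In $M$ it is $d^{u^r}_{v^0}(f)$.
Under the isomorphism, it is the coefficient of $y^r[u]$ in $f\cdot[v]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Assume ({\em i}).
By Theorem~\ref{thm:inflation} and~(\ref{eq:length}), each coefficient of
$D^u_v(\Sch_w)_g$ is a number $d^{u^r}_{v^0}(\Sch_w)$ of defect $g$.
It is non-negative by ({\em i}) if $w\in\Sym_N$, and it is zero otherwise.
For the converse, take constant terms.
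\end{proof}

\begin{lem}\label{lem:orbit}
Let $y\in{\mathbb R}^n$, and let $L_y$ be the linear form
$f\mapsto D^u_v(f)_g(y)$ on ${\mathbb R}[x_1,\ldots,x_n]$.
\begin{enumerate}
\item[({\em i})] If the coordinates of $y$ are distinct, then $L_y(f)$
depends only on the restriction of $f$ to the orbit $\Sym_n\cdot y$.
\item[({\em ii})] If ${\bf c}=(c,\ldots,c)$, then
$L_{y+{\bf c}}(f(x-{\bf c}))=L_y(f(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
For real $t$, let $\theta_p(y,t)$ be the operator on
$\bigoplus_\sigma{\mathbb R}[\sigma]$ given by~(\ref{eq:chev}) with both
sums multiplied by $t$.
These operators commute when $t=1$.
They are linear in $(y,t)$, so they commute for all $t$.
The power of $t$ counts the edges of a path.
Hence $L_y(f)$ is the coefficient of $t^{\ell(u)-\ell(v)-2g}\,[u]$ in
$f(\theta(y,t))\,[v]$.

Order $\Sym_n$ compatibly with length.
Then each $\theta_p$ is triangular, with diagonal entries $y_{\sigma(p)}$.
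If the $y_i$ are distinct, a general linear combination of the $\theta_p$
has distinct eigenvalues.
The $\theta_p$ are then simultaneously diagonalizable, and their joint
eigenvalues are the points of $\Sym_n\cdot y$.
If $f$ vanishes on this orbit, then $f(\theta(y,t))=0$ for every $t$, and so
$L_y(f)=0$.
This proves ({\em i}).

Statement ({\em ii}) follows from
$\theta_p(y+{\bf c},t)=\theta_p(y,t)+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Corollary~\ref{cor:fixed} shows that ({\em i}) implies ({\em ii}).
Setting $y=0$ shows that ({\em iii}) implies ({\em i}).

Assume ({\em ii}).
By continuity, it suffices to prove ({\em iii}) when the $y_i$ are distinct.
Since $\Sch_w(x+{\bf c};z+{\bf c})=\Sch_w(x;z)$,
Lemma~\ref{lem:orbit}~({\em ii}) allows us to assume also that they are
positive.
Put $z=y^\uparrow$ and $O=\Sym_n\cdot y$, and let
$q=(z_n,\ldots,z_1)\in O$.
Write ${\bf 1}_q$ for the indicator function of $q$ on $O$.

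The product $\prod_{i+j\leq n}(x_i-z_j)$ is non-zero at a point of $O$ only
if $x_1=z_n$, then $x_2=z_{n-1}$, and so on.
Its restriction to $O$ is therefore $\Delta\,{\bf 1}_q$, where
$\Delta=\prod_{i<j}(z_j-z_i)>0$.

Let $\mu=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$.
This monomial is positive on $O$, and it attains its maximum there only at
$q$.
Hence $\mu^k/\mu(q)^k\to{\bf 1}_q$ on $O$ as $k\to\infty$.
The set $O$ is $\Sym_n$-stable and its points have distinct coordinates.
So the divided differences are linear operators on the finite-dimensional
space of functions on $O$, compatible with restriction of polynomials.
It follows that
$$
\Sch_w(x;z)\ =\ \lim_{k\to\infty}\
\frac{\Delta}{\mu(q)^k}\ \partial_{w^{-1}w_0}(\mu^k)
\qquad\mbox{on }O.
$$

The exponents of $\mu^k$ form a partition, so $\mu^k$ is the Schubert
polynomial of a dominant permutation.
Each divided difference sends a Schubert polynomial to a Schubert polynomial
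or to zero.
Thus $\partial_{w^{-1}w_0}(\mu^k)$ is zero or equals $\Sch_{w'}$ for some
$w'\in\Sym^{(n)}$.
By ({\em ii}) and the positivity of the $y_i$, the form $L_y$ is
non-negative on it.
By Lemma~\ref{lem:orbit}~({\em i}), $L_y$ is a linear form on the functions
on $O$, and so it commutes with the limit.
We conclude that $E^u_{v\,w}(y)_g=L_y(\Sch_w(x;z))\geq0$.
\end{proof}

\end{document}
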